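\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\Fl}{\mathcal F_{\rm loc}}
\newcommand{\fe}{f_{\rm eff}}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H^{N-1}}
\newcommand{\sd}{\mathsf d}
\newcommand{\cc}{\subset\subset}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{\sc Relaxation for optimal design problems with one phase of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain a measure representation for relaxed optimal design energies with perimeter penalization when only one of the two phases obeys a growth condition. On every phase which obeys it we identify the bulk density, without convexity, by a cell formula. We also give a criterion for the absence of a singular term, valid for all designs of finite perimeter. Applications show that the bulk density can lie strictly below the quasiconvex envelope, and that the singular term can be a Dirac mass even for convex phases.
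\end{abstract}

\section{Introduction}

The problem of arranging two materials in a body so as to minimize the stored energy goes back to Murat and Tartar \cite{MT} and to Kohn and Strang \cite{KS}. Minimizing sequences tend to mix the materials on ever finer scales. Ambrosio and Buttazzo \cite{AB} and Kohn and Lin \cite{KL} prevented this by charging for the area of the interface. This leads to energies of the form
\begin{equation}\label{F}
F(\chi,u;A):=\int_A f(\chi,\nabla u)\,dx+|D\chi|(A),\qquad f(b,\xi):=bW_1(\xi)+(1-b)W_2(\xi),
\end{equation}
whose relaxation under linear growth was found by Carita and Zappale \cite{CZ}. Here $A$ is an open subset of a bounded open set $\Omega\subset\R^N$, $N\ge2$, the design $\chi$ belongs to $BV(\Omega;\{0,1\})$, and $W_1,W_2:\R^{d\times N}\to[0,+\infty)$ are continuous.

Fix $1\le p<+\infty$. Let $X_p(A)$ be $W^{1,p}(A;\R^d)$ with its weak convergence if $p>1$, and $BV(A;\R^d)$ with its weak $*$ convergence if $p=1$. A sequence $(\chi_n,u_n)$ is {\em admissible} for $(\chi,u)$ in $A$ if the maps $u_n\in W^{1,p}(A;\R^d)$ are locally Lipschitz, $u_n\to u$ in $X_p(A)$, and $\chi_n\overset{*}{\rightharpoonup}\chi$ in $BV(A;\{0,1\})$. For $p\le s\le+\infty$ we put
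\begin{align}
\Fl(\chi,u;A)&:=\inf\Big\{\liminf_{n}F(\chi_n,u_n;A):(\chi_n,u_n)\text{ admissible in }A\Big\},\label{Floc}\\
\F^s(\chi,u;A)&:=\inf\Big\{\liminf_{n}F(\chi_n,u_n;A):(\chi_n,u_n)\text{ admissible in }A,\ u_n\in W^{1,s}(A;\R^d)\Big\}.\label{Fs}
\end{align}
Thus $\F^p=\Fl$.

Barroso and Zappale \cite{BZ1} studied $\Fl$ and $\F^q$ (see Remark \ref{same}) under the hypothesis that {\em both} densities satisfy
\begin{equation}\label{old}
W_i(\xi)\le\beta(1+|\xi|^q),\qquad p\le q<q_p:=\frac{Np}{N-1}.
\end{equation}
They proved that, when finite, $\Fl(\chi,u;\cdot)$ is a measure and $\F^q(\chi,u;\cdot)$ is weakly represented by a measure (Definition \ref{rep}). For convex $W_i$ and $p>1$ they also showed that
\begin{equation}\label{oldconvex}
\Fl(\chi,u;A)=\int_Af(\chi,\nabla u)\,dx+|D\chi|(A)+\nu^s(A),
\end{equation}
with $\nu^s\ge0$ singular with respect to the Lebesgue measure. In the later paper \cite{BZ2} they proved that no singular term appears if one phase has $p$-growth, the other has $q$-growth for some finite $q$, the densities (or their quasiconvex envelopes) are convex, and $u$ is in $W^{1,q}$ on the second phase. There the first phase must occupy an open connected set $E\cc\Omega$ satisfying, among other conditions, $\HH(\partial E)=P(E;\R^N)$. These are the strongest results on \eqref{Floc} and \eqref{Fs} known to us.

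Our aim is to remove the growth condition on one phase, the convexity, and the regularity of the design. We call a density $W$ {\em subcritical} if
\begin{equation}\label{sub}
\begin{cases}
W(\xi)/|\xi|^{q_p}\to0\ \text{ as }|\xi|\to+\infty, &\text{when }p>1,\\
W(\xi)\le\beta(1+|\xi|^q)\ \text{ for some }\beta>0,\ 1\le q<\frac N{N-1}, &\text{when }p=1.
\end{cases}
\end{equation}
Throughout the paper {\em we assume that $W_2$ is subcritical, whereas $W_1$ is an arbitrary non-negative continuous function}. No coercivity is required. We prove the following.
\begin{itemize}
\item Both measure representations of \cite{BZ1} hold under this assumption alone (Theorem \ref{main}). For instance, $W_1$ may grow exponentially.
\item On each subcritical phase the Lebesgue density of the measure is $\fe(\chi,\nabla u)$, where $\fe$ is given by the cell formula of Definition \ref{cell} (Theorem \ref{bulk}). In particular, under \eqref{old}, formula \eqref{oldconvex} holds for arbitrary non-convex densities, and also for $p=1$, with $\fe$ in place of $f$. In general $\fe$ is not the quasiconvex envelope $Qf$ (Proposition \ref{cav}).
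\item The result of \cite{BZ2} on the absence of $\nu^s$ holds for every design of finite perimeter, without convexity, and for more general growth (Theorem \ref{noconc} and Corollary \ref{power}). On the other hand, $\nu^s$ cannot be dropped from \eqref{oldconvex} (Proposition \ref{dirac}).
\end{itemize}
Two questions are left open. On a phase which is not subcritical we prove in general only that $\fe$ is a lower bound for the density, and we give no general formula for $\nu^s$.

For a single phase, the measure representation under \eqref{old} is due to Fonseca and Mal\'y \cite{FMy}, and to Soneji \cite{So} for $p=1$. Bouchitt\'e, Fonseca and Mal\'y \cite{BFM} showed that the bulk density is the quasiconvex envelope. The representation may fail for growth of order exactly $q_p$ (Acerbi and Dal Maso \cite{ADM}), and $q<q_p$ remains the range of the more recent work of Gmeineder and Kristensen \cite{GK2}. A borderline condition like the first line of \eqref{sub} was used by Kristensen \cite{K97} for lower semicontinuity. For integrands with a fixed dependence on $x$, Acerbi, Bouchitt\'e and Fonseca \cite{ABF} identified the bulk density in the convex case; examples in \cite{ABF} and in Gangbo \cite{G} show that quasiconvexity does not suffice there.

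Our starting point is the method of \cite{FMy}, in which two deformations are joined across a well chosen thin layer by averaging at a variable scale. The new observation is that the gradient of the joining map exceeds a level $\Lambda$ only inside a set whose {\em perimeter} is $O(\Lambda^{-p})$. We fill that set with the subcritical material, so that $W_1$ is evaluated in the layer only on bounded gradients. The covering argument behind this estimate is familiar from Lipschitz truncation \cite{AF}, and a buffer of the softer material was already used along the interface in \cite{BZ2}. We also use the blow-up method of Fonseca and M\"uller \cite{FMu}, a covering argument in the spirit of \cite{BFM}, the one-sided approximation of sets of Chen, Torres and Ziemer \cite{CTZ}, and interpolation on a shifted grid as in Gobbino \cite{Go} and Chambolle \cite{Ch}.

\smallskip

Section 2 collects notation, definitions and known results. Section 3 contains the gluing and approximation lemmas. The representation theorems are stated and proved in Section 4, and Section 5 applies them to two model energies.

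\section{Preliminaries}

We use the following notation:
\begin{itemize}
\item $\LL^N$ is the Lebesgue measure, $|E|:=\LL^N(E)$, and $\HH$ is the Hausdorff measure of dimension $N-1$;
\item $B$ is the open unit ball, $B_r(x)$ is the open ball of centre $x$ and radius $r$, and $\fint$ denotes an average;
\item $1_E$ is the characteristic function of $E$, and $P(E;A):=|D1_E|(A)$ is its perimeter in $A$;
\item $\mu^a$ is the density of the absolutely continuous part of a measure $\mu$ with respect to $\LL^N$;
\item matrices carry the Euclidean norm, and $C$ is a constant whose value may vary.
\end{itemize}

For sets of finite perimeter we refer to \cite{AFP}. The perimeter is lower semicontinuous and countably subadditive, and $P(E\cap G;A)\le P(E;A)+P(G;A)$. The measure $|D1_E|$ is $\HH$ restricted to the essential boundary of $E$. It is singular with respect to $\LL^N$, and at $|D1_E|$-a.e.\ point the blow-up of $E$ is a half-space. If $\zeta\in BV(B;\{0,1\})$ and $b\in\{0,1\}$, the isoperimetric inequalities give
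\begin{equation}\label{iso}
\|\zeta-b\|_{L^1(B)}\le C\big(|D\zeta|(B)\big)^{\frac N{N-1}}
\end{equation}
provided that $\zeta=b$ near $\partial B$ or that $\|\zeta-b\|_{L^1(B)}\le|B|/2$. Every $u\in X_p(\Omega)$ is differentiable in the $L^p$ sense at a.e.\ point (see \cite[Section 6.1]{EG}); its differential is denoted by $\nabla u$.

The quasiconvex envelope of a continuous $W\ge0$ is continuous and is given by
\begin{equation}\label{Dac}
QW(\xi)=\inf\Big\{\fint_BW(\xi+\nabla\varphi)\,dy:\varphi\in W^{1,\infty}_0(B;\R^d)\Big\}
\end{equation}
(see \cite{D}). We write $Qf(b,\cdot)$ for the envelope of $f(b,\cdot)$. The next result is due to Kristensen \cite{K99}; see also \cite[Proposition 2.14]{GK1}.

\begin{theorem}\label{Kr}
Let $1<r<+\infty$, and let $W$ be quasiconvex with $\alpha|\xi|^r-\beta\le W(\xi)\le\beta(1+|\xi|^r)$ for some $\alpha,\beta>0$. Then $W$ is the pointwise limit of an increasing sequence of quasiconvex functions $g_k$ with $|g_k(\xi)|\le C_k(1+|\xi|)$.
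\end{theorem}

The same conclusion holds for every convex $W\ge0$: take $g_k(\xi)=\inf_{\xi'}\{W(\xi')+k|\xi-\xi'|\}$.

\begin{remark}\label{same}
In \cite{BZ1,BZ2} the approximating maps are taken in $W^{1,q}(A;\R^d)$ or $W^{1,q}_{\rm loc}(A;\R^d)$, and both densities have growth at most $q$. The resulting functionals are $\F^q$ and $\Fl$. Indeed, the Meyers--Serrin construction approximates such a map by smooth ones, with a $W^{1,q}$ error that can be prescribed arbitrarily on each set of a locally finite covering of $A$. The bulk energy on each of these sets is continuous in $W^{1,q}$.
\end{remark}

\begin{definition}\label{cell}
For $b\in\{0,1\}$, $\xi\in\R^{d\times N}$ and $K,\tau>0$, let $m(b,\xi;K,\tau)$ be the infimum of
$$\fint_Bf(\zeta,\xi+\nabla\varphi)\,dy$$
over all $\varphi\in W^{1,\infty}_0(B;\R^d)$ and $\zeta\in BV(B;\{0,1\})$ such that
$$\int_B|\nabla\varphi|^p\,dy\le K,\qquad \zeta=b\text{ near }\partial B,\qquad|D\zeta|(B)\le\tau.$$
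The {\em effective density} is
$$\fe(b,\xi):=\inf_{K>0}\ \sup_{\tau>0}\ m(b,\xi;K,\tau).$$
\end{definition}

Thus $\fe(b,\cdot)$ is an envelope in which inclusions of the other material are allowed, as long as their perimeter is vanishingly small. The function $m$ is upper semicontinuous in $\xi$ and non-increasing in $K$ and $\tau$, so $\fe$ is a Borel function.

\begin{definition}\label{rep}
A set function $\mathcal G$ on the open subsets of $\Omega$ is {\em strongly represented} by a Radon measure $\lambda$ on $\Omega$ if $\mathcal G(A)=\lambda(A)$ for all open $A\subset\Omega$. It is {\em weakly represented} by a Radon measure $\mu$ on $\overline\Omega$ if $\mu(A)\le\mathcal G(A)\le\mu(\overline A)$ for all open $A\subset\Omega$.
\end{definition}

\section{Auxiliary Results}

Let $D$ be a bounded open set with smooth boundary $S$ and outer normal $n_S$, and let $\sd$ be the signed distance from $S$, negative in $D$. A {\em collar} of $S$ is a set $T=\{|\sd|<t_0\}$ such that $\Psi(y,t):=y+tn_S(y)$ is a diffeomorphism from $S\times[-t_0,t_0]$ onto $\overline T$ with $\sd(\Psi(y,t))=t$. We write $\pi(\Psi(y,t)):=y$ and $S_t:=\{\sd=t\}$. Note that $\HH(S_t\cap B_r(x))\le Cr^{N-1}$ for all $|t|\le t_0$, $x$ and $r$.

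The first lemma refines the construction of \cite{FMy}. The essential addition is the perimeter bound in ii).

\begin{lemma}\label{interp}
Let $T$ be a collar, $K>0$ and $0<h<t_0/4$. Let $v,w\in W^{1,\infty}(T;\R^d)$ satisfy
$$\|\nabla v\|_{L^p(T)}+\|\nabla w\|_{L^p(T)}\le K,\qquad\|v-w\|_{L^p(T)}\le h.$$
There is a set $I\subset(-t_0/2,t_0/2)$ with $\LL^1(I)\ge t_0/2$ and the following property. For each $t\in I$ there is $z\in W^{1,\infty}(T;\R^d)$, equal to $v$ in $\{\sd\le t\}$ and to $w$ in $\{\sd\ge t+h\}$, such that in the layer $L:=\{t<\sd<t+h\}$:
\begin{itemize}
\item[i)] $\int_L(1+|\nabla z|^p+|z-v|^p)\,dx\le Ch$;
\item[ii)] for every $\Lambda>0$ there is an open set $\omega\subset L$ with $|\nabla z|\le\Lambda$ a.e.\ in $L\setminus\omega$ and
$$P(\omega;\R^N)\le C\Lambda^{-p},\qquad|\omega|\le C\Lambda^{-q_p};$$
\item[iii)] if $p>1$, then $\int_L|\nabla z|^{q_p}\,dx\le C$.
\end{itemize}
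The constant $C$ depends only on $T$, $K$, $N$, $d$ and $p$.
\end{lemma}

\begin{proof}
Put $\hat v=v\circ\Psi$ and $\hat w=w\circ\Psi$. For $y\in S$ and $|t|<t_0/2$, let
$$g_t(y):=|\nabla_S\hat v(y,t)|+|\nabla_S\hat w(y,t+h)|+\frac{|\hat v(y,t)-\hat w(y,t)|}h+\fint_t^{t+h}|\partial_\tau\hat w(y,\tau)|\,d\tau .$$
By Fubini's theorem and Jensen's inequality, $\int_{-t_0/2}^{t_0/2}\|g_t\|^p_{L^p(S)}\,dt\le C$. Hence $\|g_t\|_{L^p(S)}\le C$ for all $t$ in a set $I$ of measure at least $t_0/2$. Fix $t\in I$ and write $g=g_t$.

Let $\tilde z$ be equal to $v$ in $\{\sd\le t\}$ and to $w$ in $\{\sd\ge t+h\}$, and let
$$\tilde z(\Psi(y,t+\theta h)):=(1-\theta)\hat v(y,t)+\theta\hat w(y,t+h),\qquad0<\theta<1.$$
Then $\tilde z\in W^{1,\infty}(T;\R^d)$ and $|\nabla\tilde z|\le Cg\circ\pi$ a.e.\ in $L$. Set
$$\delta(x):=\tfrac12\big(\min\{\sd(x)-t,\ t+h-\sd(x)\}\big)^+,\qquad z(x):=\fint_B\tilde z(x+\delta(x)y)\,dy.$$
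The function $\delta$ is $\frac12$-Lipschitz, and $B_{2\delta(x)}(x)\subset L$ for $x\in L$. So $z\in W^{1,\infty}(T;\R^d)$, $z=\tilde z$ outside $L$, and for a.e.\ $x\in L$
\begin{equation}\label{pointwise}
|\nabla z(x)|\le2\fint_{B_{\delta(x)}(x)}|\nabla\tilde z|\le C\delta(x)^{1-N}\int_{S\cap B_{C\delta(x)}(\pi(x))}g\,d\HH .
\end{equation}

i) Clearly $|L|\le Ch$. For $y\in B$, the map $x\mapsto x+\delta(x)y$ sends $L$ into $L$ and has a $2$-Lipschitz inverse. The first inequality in \eqref{pointwise} and Jensen's inequality therefore give
$$\int_L|\nabla z|^p\,dx\le C\int_L|\nabla\tilde z|^p\,dx\le Ch.$$
Since $z=v$ on $S_t$, integration along the normals gives $\int_L|z-v|^p\le Ch^p\int_L|\nabla z-\nabla v|^p\le Ch$.

ii) Choose $c>0$, depending only on the constants in \eqref{pointwise} and on $S$, so that the set $\{g\le c\Lambda\}$ contributes at most $\Lambda/2$ to the last term of \eqref{pointwise}. Put
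$$\phi(\Lambda):=\frac1\Lambda\int_{\{g>c\Lambda\}}g\,d\HH\le C\Lambda^{-p}.$$
Let $\gamma$ be the sum of the images of the measure $g1_{\{g>c\Lambda\}}\HH\lfloor S$ under $\Psi(\cdot,t)$ and $\Psi(\cdot,t+h)$. Its total mass is $2\Lambda\phi(\Lambda)$.

Each $x\in L$ is at distance $2\delta(x)$ from one of the points $\Psi(\pi(x),t)$, $\Psi(\pi(x),t+h)$. Hence, if the last term of \eqref{pointwise} exceeds $\Lambda$, then
$$r^{N-1}\le\frac C\Lambda\,\gamma(B_r(x))\qquad\text{for }r=C'\delta(x),$$
where $C'$ is a fixed constant. By the $5r$-covering lemma there are countably many disjoint balls $B_{r_i}(x_i)$ of this kind such that all those points $x$ lie in
$$\omega:=L\cap\bigcup_iB_{5r_i}(x_i).$$
Disjointness gives $\sum_ir_i^{N-1}\le C\phi(\Lambda)$. Moreover $P(L\cap B_{5r_i}(x_i);\R^N)\le Cr_i^{N-1}$, because $\partial L=S_t\cup S_{t+h}$. Consequently
\begin{equation}\label{omega}
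P(\omega;\R^N)\le C\phi(\Lambda),\qquad|\omega|\le C\sum_ir_i^N\le C\phi(\Lambda)^{\frac N{N-1}},
\end{equation}
and ii) follows.

iii) By \eqref{omega} and the bound $\phi(\Lambda)^{1/(N-1)}\le C\Lambda^{p-q_p}$, for $p>1$ we have
$$\int_L|\nabla z|^{q_p}dx\le C\int_0^\infty\Lambda^{q_p-1}\phi(\Lambda)^{\frac N{N-1}}d\Lambda\le C\int_0^\infty\Lambda^{p-1}\phi(\Lambda)\,d\Lambda=C\int_Sg^p\,d\HH\le C.\qedhere$$
\end{proof}

We now join the designs as well.

\begin{lemma}\label{glue}
Let $T$ be a collar and $K,\e>0$. There is $\sigma>0$ with the following property. Let $(\chi,v)$ and $(\zeta,w)$ belong to $BV(T;\{0,1\})\times W^{1,\infty}(T;\R^d)$, with
$$\|\nabla v\|_{L^p(T)}+\|\nabla w\|_{L^p(T)}\le K,\qquad\|v-w\|_{L^p(T)}+\|\chi-\zeta\|_{L^1(T)}\le\sigma .$$
Then there are a layer $L=\{t<\sd<t+h\}\cc T$ and a pair $(\eta,z)$ in the same space, equal to $(\chi,v)$ in $\{\sd<t\}$ and to $(\zeta,w)$ in $\{\sd>t+h\}$, such that
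\begin{gather}
\int_L\big(1+f(\eta,\nabla z)+|\nabla z|^p+|z-v|^p\big)\,dx\le\e,\label{g1}\\
|D\eta|(T)\le|D\chi|(T)+|D\zeta|(T)+\e.\label{g2}
\end{gather}
If $\chi\equiv b$ and $f(b,\cdot)$ is subcritical, one can obtain, in place of \eqref{g2},
\begin{equation}\label{g3}
|D\eta|(T)\le|D\zeta|(T)+\frac2{t_0}\|\zeta-b\|_{L^1(T)}.
\end{equation}
\end{lemma}

\begin{proof}
We first note that, if $W$ is subcritical, the maps of Lemma \ref{interp} satisfy
\begin{equation}\label{small}
\int_LW(\nabla z)\,dx\le\rho_W(h),\qquad\text{where }\rho_W(h)\to0\text{ as }h\to0^+
\end{equation}
and $\rho_W$ does not depend on $v$, $w$, $t$. For $p>1$ this follows from i) and iii), since for every $a>0$ we have $W(\xi)\le a|\xi|^{q_p}+C_a$. For $p=1$ it follows from i) and ii), which give
$$\int_L|\nabla z|^q\,dx\le C\int_0^\infty\Lambda^{q-1}\min\{h,\Lambda^{-\frac N{N-1}}\}\,d\Lambda .$$

Choose $\Lambda$ so large that the perimeter in Lemma \ref{interp} ii) is at most $\e/2$. Then choose $h$ so small that, with $C$ as in i),
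$$Ch\Big(1+\max_{|\xi|\le\Lambda}W_1(\xi)\Big)+\rho_{W_2}(h)\le\e .$$
Let $\sigma:=\min\{h,\e t_0/4\}$. For a.e.\ $t$, the traces of $\chi$ and $\zeta$ on either side of $S_{t+h}$ coincide with their restrictions. By the coarea formula we can pick such a $t$ in $I$ with
$$\int_{S_{t+h}}|\chi-\zeta|\,d\HH\le\frac2{t_0}\|\chi-\zeta\|_{L^1(T)}.$$
Let $z$ and $\omega$ be given by Lemma \ref{interp}. Let $\eta_0$ be $\chi$ in $\{\sd<t+h\}$ and $\zeta$ elsewhere. Then
$$|D\eta_0|(T)\le|D\chi|(T)+|D\zeta|(T)+\frac2{t_0}\|\chi-\zeta\|_{L^1(T)}.$$
The design $\eta:=\eta_0(1-1_\omega)$ satisfies \eqref{g2}. At a.e.\ point of $L$ where $\eta=1$ we have $|\nabla z|\le\Lambda$. Hence $f(\eta,\nabla z)\le\max_{|\xi|\le\Lambda}W_1(\xi)+W_2(\nabla z)$ a.e.\ in $L$, and \eqref{g1} follows.

For the last assertion take $\eta:=\eta_0$, which equals $b$ in $L$, and choose $h$ by means of \eqref{small} with $W=f(b,\cdot)$.
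\end{proof}

In the next two lemmas $\chi\in BV(\Omega;\{0,1\})$ and $u\in X_p(\Omega)$ are fixed and omitted from the notation. Admissible sequences remain admissible when restricted to a smaller open set. On a compactly contained set their deformations are in $W^{1,\infty}$ and converge strongly in $L^p$.

\begin{lemma}\label{subadd}
If $Z\cc A\subset\Omega$ are open, then $\F^s(\Omega)\le\F^s(A)+\F^s(\Omega\setminus\overline Z)$ for all $s\in[p,+\infty]$.
\end{lemma}

\begin{proof}
Take a smooth open set $D$ with $Z\cc D\cc A$, and a collar $T\cc A\setminus\overline Z$ of $\partial D$. Consider competing sequences in $A$ and in $\Omega\setminus\overline Z$ whose energies converge. Their gradients are bounded in $L^p(T)$, and both tend to $(\chi,u)$ in $L^1(T)\times L^p(T)$. So for each $j$, Lemma \ref{glue} with $\e=1/j$ applies to all sufficiently late terms. Use the first pair inside the layer and the second one outside. By \eqref{g1} and \eqref{g2}, the resulting pairs compete for $\F^s(\Omega)$, and their energy exceeds the sum of the two given energies by at most $2/j$.
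\end{proof}

\begin{lemma}\label{inner}
Let $A\subset\Omega$ be open and let $\kappa$ be a finite measure on $A$. Suppose that, for all open sets $R\cc R'\subset A$, there is an admissible sequence in $R$ with
$$\limsup_n\Big(F(\chi_n,u_n;R)+\int_R|\nabla u_n|^p\,dx\Big)\le\kappa(R').$$
Then $\Fl(A)=\sup\{\Fl(R):R\cc A\text{ open}\}$.
\end{lemma}

\begin{proof}
Only the inequality $\le$ needs a proof. Let $D_1\cc D_2\cc\cdots$ be smooth open sets exhausting $A$. Let $T_k\cc D_{k+1}\setminus\overline{D_{k-1}}$, $k\ge2$, be collars of $\partial D_k$ with disjoint closures. Fix $l\ge3$ and $a>0$, and put
$$R_l:=D_l\cup T_l,\qquad R_k:=(D_k\setminus\overline{D_{k-1}})\cup T_{k-1}\cup T_k\quad(k>l).$$
For $k>l$ we have $R_k\cc R_k':=D_{k+1}\setminus\overline{D_{k-2}}$. These sets $R_k'$ lie in $A\setminus\overline{D_{l-1}}$, and each point belongs to at most three of them.

On $R_l$ we use the restriction of an admissible sequence in $D_{l+1}$ whose energies are at most $\Fl(D_{l+1})+a$. On $R_k$, $k>l$, we use the sequence given by the hypothesis on an open set between $\overline{R_k}$ and $R_k'$. The two sequences that meet on $T_k$ have gradients bounded in $L^p(T_k)$ by some $K_k$.

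Given $j\in\mathbb N$, put $\e_k:=2^{-k}/j$. From the $k$-th sequence choose one term, so late that:
\begin{itemize}
\item it is within $\e_k$ of $(\chi,u)$ in $L^1(R_k)\times L^p(R_k)$;
\item for $k>l$, its energy plus the integral of the $p$-th power of its gradient, both over $R_k$, is at most $\kappa(R_k')+\e_k$;
\item Lemma \ref{glue} applies on $T_k$, with $\e=\e_k$, to the terms chosen on $R_k$ and $R_{k+1}$.
\end{itemize}
Gluing on all the collars gives a pair $(\eta_j,z_j)$ on $A$, with $z_j$ locally Lipschitz and
$$F(\eta_j,z_j;A)\le\Fl(D_{l+1})+a+3\kappa(A\setminus\overline{D_{l-1}})+C/j.$$
By \eqref{g1}, the gradients $\nabla z_j$ are bounded in $L^p(A)$, and $(\eta_j,z_j)\to(\chi,u)$ in $L^1(A)\times L^p(A)$. So this sequence is admissible in $A$. Let $j\to+\infty$, then $a\to0^+$ and $l\to+\infty$.
\end{proof}

The last lemma is independent of the previous ones. It concerns densities such that
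\begin{equation}\label{Phi}
f(b,\xi)\le\Phi_b(\xi):=\sum_{i=1}^N\Phi_{b,i}(\xi e_i),\qquad\text{with }\Phi_{b,i}:\R^d\to[0,+\infty)\text{ convex},
\end{equation}
where $\xi e_i$ is the $i$-th column of $\xi$.

\begin{lemma}\label{approx}
Assume \eqref{Phi}. Let $R\cc R'$ be bounded open sets, $\chi\in BV(R';\{0,1\})$ and $u\in W^{1,p}(R';\R^d)$. Suppose that
$$\Gamma:=\Phi_0(\nabla u)+\chi\,\Phi_1(\nabla u)\in L^1(R').$$
Then there are $\chi_n\in BV(R;\{0,1\})$ and $u_n\in W^{1,\infty}(R;\R^d)$ with $(\chi_n,u_n)\to(\chi,u)$ in $L^1(R)\times L^p(R)$ and
\begin{equation}\label{approxeq}
\limsup_nF(\chi_n,u_n;R)\le\int_RQf(\chi,\nabla u)\,dx+|D\chi|(R').
\end{equation}
\end{lemma}

\begin{proof}
{\em Step 1.} It suffices to prove \eqref{approxeq} with $Qf$ in place of $f$ on the left-hand side. This is classical. Let $v\in W^{1,\infty}(R;\R^d)$, let $\zeta$ be a design, and let $a>0$. At a Lebesgue point $x_0$ of $(\zeta,\nabla v)$, take $\varphi$ almost optimal in \eqref{Dac} for $Qf(\zeta(x_0),\nabla v(x_0))$. For small $r$, the map $v_r:=v+r\varphi((\cdot-x_0)/r)$ satisfies $|v_r-v|\le a$ and
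$$\fint_{B_r(x_0)}f(\zeta,\nabla v_r)\,dx\le\fint_{B_r(x_0)}Qf(\zeta,\nabla v)\,dx+a.$$
By Vitali's theorem, finitely many disjoint balls of this kind cover $R$ up to a set of measure $a$, on which $f(\zeta,\nabla v)$ is bounded. We modify $v$ in these balls and let $a\to0^+$.

{\em Step 2.} We remove a neighbourhood of most of the interface from the first phase, as in \cite{CTZ}. Choose an open set $U$ with $R\cc U\cc R'$ and $|D\chi|(\partial U)=0$. Let $\psi_k$ be mollifications of $\chi$ by radial kernels, at scales tending to zero. By the coarea formula,
$$\int_0^1P(\{\psi_k>t\};U)\,dt=\int_U|\nabla\psi_k|\,dx\to|D\chi|(U).$$
For every $t\in(0,1)$ we have $1_{\{\psi_k>t\}}\to\chi$ in $L^1(U)$, so $\liminf_kP(\{\psi_k>t\};U)\ge|D\chi|(U)$. By Fatou's lemma equality holds for a.e.\ $t$. Fix such a $t>1/2$.

Since $\psi_k\to1/2$ at $|D\chi|$-a.e.\ point, $|D\chi|(\{\psi_k\ge t\}\cap\overline R)\to0$. Hence, given $a>0$, there is $k$ such that the open set $G:=\{\psi_k>t\}\cap U$ and the compact set $Z:=\{\psi_k\ge t\}\cap\overline R$ satisfy
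\begin{equation}\label{G}
P(G;R)\le|D\chi|(R')+a,\qquad|D\chi|(Z)<a,\qquad\int_R(1+\Gamma)\,|\chi-1_G|\,dx<a.
\end{equation}

{\em Step 3.} For small $h>0$ and $y\in Y:=(0,1)^N$, consider the cubic cells with vertices in $h(y+\mathbb Z^N)$ which meet $U$. By slicing \cite[Section 3.11]{AFP}, the following holds for a.e.\ $y$. On each edge, $u$ is absolutely continuous, with the corresponding partial derivative of $u$ as its derivative. On each edge, $\chi$ is piecewise constant with finitely many jumps. Near each vertex, $\chi$ takes on all incident edges the value that it has at that vertex.

Let $u_{h,y}$ be the continuous function which equals $u$ at the vertices and is affine in each variable on each cell. Let $H_{h,y}$ be the union of the closed cells on all of whose edges $\chi=1$ a.e. Put $\chi_{h,y}:=1_{G\cap H_{h,y}}$.

Call a cell {\em cut} if $\chi$ jumps on one of its edges. The edges of a cell form a connected set, so $\chi$ is constant on the edges of an uncut cell. Therefore every face of $\partial H_{h,y}$ which meets $\overline R$ belongs to a cut cell.

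For a Borel set $V\cc R'$, the number of jumps in $V$ on the grid lines parallel to $e_i$ has mean value $h^{1-N}|D_i\chi|(V)$ with respect to $y\in Y$. Two consequences follow. First, the mean total volume of the cut cells is at most $Ch|D\chi|(R')$. Second, for small $h$,
\begin{equation}\label{cut}
\int_Y\HH(\partial H_{h,y}\cap Z)\,dy\le C|D\chi|\big(\{{\rm dist}(\cdot,Z)\le Ch\}\big)\le C_Na,
\end{equation}
with $C_N$ depending only on $N$. In $R$, the essential boundary of $G\cap H_{h,y}$ is contained in the union of that of $G$ and $\partial H_{h,y}\cap Z$. Hence
\begin{equation}\label{per}
|D\chi_{h,y}|(R)\le P(G;R)+\HH(\partial H_{h,y}\cap Z).
\end{equation}

{\em Step 4.} On each cell, $u_{h,y}(x)$ is a convex combination of the values of $u$ at the vertices. Likewise $\partial_iu_{h,y}(x)$ is a convex combination of the averages of $\partial_iu$ over the edges parallel to $e_i$. Apply Jensen's inequality to the functions $\Phi_{b,i}$, and recall that $\chi=1$ on the edges of the cells of $H_{h,y}$. This gives
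\begin{equation}\label{dom}
f(\chi_{h,y}(x),\nabla u_{h,y}(x))\le\Gamma_{h,y}(x):=\sum_{e}\fint_e\Gamma\,d\mathcal H^1,
\end{equation}
where $e$ runs over the edges of the cell containing $x$.

As $y$ ranges over $Y$, the lowest vertex of this cell is uniformly distributed in $x-hY$. Let $\psi\in L^r(R')$ with $1\le r<+\infty$. By continuity of translations, the value of $\psi$ at a given vertex of the cell and its average over a given edge, viewed as functions of $(x,y)$, tend to $\psi(x)$ in $L^r(R\times Y)$ as $h\to0^+$. Hence $u_{h,y}\to u$ in $L^p(R\times Y)$, and
$$\nabla u_{h,y}\to\nabla u,\qquad\Gamma_{h,y}\to N2^{N-1}\Gamma,\qquad\chi_{h,y}\to\chi1_G\qquad\text{in }L^1(R\times Y).$$
For the last limit we used that $1_{H_{h,y}}$ equals the vertex value of $\chi$ on uncut cells.

By \eqref{cut}, $\HH(\partial H_{h,y}\cap Z)\le2C_Na$ for $y$ in a set of measure at least $1/2$. So we can choose $h_n\to0$ and $y_n$ such that this bound holds and the four convergences take place in $R$. Since $0\le Qf\le f$, estimate \eqref{dom} and dominated convergence with convergent majorants yield
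$$\int_RQf(\chi_{h_n,y_n},\nabla u_{h_n,y_n})\,dx\to\int_RQf(\chi1_G,\nabla u)\,dx\le\int_RQf(\chi,\nabla u)\,dx+a.$$
By \eqref{G} and \eqref{per}, the perimeters are at most $|D\chi|(R')+(1+2C_N)a$. Also $\|\chi1_G-\chi\|_{L^1(R)}<a$. A diagonal argument as $a\to0^+$ concludes the proof.
\end{proof}

\section{Main Results}

Recall that $W_2$ is subcritical and that $W_1$ is only continuous and non-negative. Since $\chi$ and $1-\chi$ have the same total variation, it does not matter which of the two phases is the subcritical one.

\begin{theorem}\label{main}
Let $1\le p<+\infty$, $\chi\in BV(\Omega;\{0,1\})$ and $u\in X_p(\Omega)$.
\begin{itemize}
\item[i)] If $\Fl(\chi,u;\Omega)<+\infty$, then $\Fl(\chi,u;\cdot)$ is strongly represented by a finite non-negative Radon measure $\lambda$ on $\Omega$.
\item[ii)] If $p\le s\le+\infty$ and $\F^s(\chi,u;\Omega)<+\infty$, then $\F^s(\chi,u;\cdot)$ is weakly represented by a finite non-negative Radon measure $\mu$ on $\overline\Omega$, and $\mu\lfloor\Omega=\lambda$.
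\end{itemize}
\end{theorem}

\begin{proof}
We omit $(\chi,u)$ from the notation, and assume $\F^s(\Omega)<+\infty$. Part i) will follow by taking $s=p$.

{\em Step 1.} For each $j$, choose a competing sequence in $\Omega$ with energies at most $\F^s(\Omega)+1/j$. Along a subsequence, the measures $F(\chi_n,u_n;\cdot)$ converge weakly $*$ on $\overline\Omega$ to a measure $\mu_j$. Then $\mu_j(\overline\Omega)\le\F^s(\Omega)+1/j$, and $\F^s(A)\le\mu_j(\overline A)$ for all open $A\subset\Omega$. Any weak $*$ cluster point $\mu$ of the $\mu_j$ therefore satisfies
$$\mu(\overline\Omega)\le\F^s(\Omega),\qquad\F^s(A)\le\mu(\overline A).$$
If $Z\cc A$ is open, Lemma \ref{subadd} gives
$$\mu(\overline\Omega)\le\F^s(A)+\F^s(\Omega\setminus\overline Z)\le\F^s(A)+\mu(\overline\Omega\setminus Z).$$
Thus $\mu(Z)\le\F^s(A)$. Taking the supremum over $Z$, we see that $\mu$ weakly represents $\F^s$.

{\em Step 2.} Take an admissible sequence in $\Omega$ with bounded energies. Along a subsequence, the measures $F(\chi_n,u_n;\cdot)+|\nabla u_n|^p\LL^N$ converge weakly $*$ to a finite measure $\kappa$. The hypothesis of Lemma \ref{inner} then holds in every open $A\subset\Omega$. Moreover $\Fl(R)\le\F^s(R)\le\Fl(A)$ whenever $R\cc A$. Taking suprema over open sets $R\cc A$, we get
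$$\mu(A)=\sup_R\mu(R)\le\Fl(A)=\sup_R\Fl(R)\le\sup_R\mu(\overline R)=\mu(A).$$
Hence $\mu\lfloor\Omega$ strongly represents $\Fl$.
\end{proof}

\begin{remark}
Theorem \ref{main} contains the measure representations of \cite[Theorems 4.1 and 4.3]{BZ1} for $N\ge2$. For $W_1=W_2$ and $\chi\equiv0$, the functionals \eqref{Floc} and \eqref{Fs} are the one-phase relaxations. So the example of Acerbi and Dal Maso \cite{ADM} (see also \cite[Remark 4.4]{BZ1}) shows that \eqref{sub} cannot in general be replaced by $W_2(\xi)\le\beta(1+|\xi|^{q_p})$.
\end{remark}

\subsection{The bulk density}

\begin{theorem}\label{bulk}
Let $1\le p<+\infty$, $\chi\in BV(\Omega;\{0,1\})$ and $u\in X_p(\Omega)$. For every open $A\subset\Omega$,
\begin{equation}\label{lower}
\Fl(\chi,u;A)\ge\int_A\fe(\chi,\nabla u)\,dx+|D\chi|(A).
\end{equation}
Suppose that $\Fl(\chi,u;\Omega)<+\infty$. Then $\lambda=\lambda^a\LL^N+|D\chi|+\nu^s$, with $\nu^s\ge0$ singular with respect to $\LL^N$. For each $b\in\{0,1\}$ such that $f(b,\cdot)$ is subcritical,
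$$\lambda^a=\fe(b,\nabla u)\qquad\text{a.e.\ in }\{\chi=b\}.$$
In particular, if both densities are subcritical, then
\begin{equation}\label{formula}
\Fl(\chi,u;A)=\int_A\fe(\chi,\nabla u)\,dx+|D\chi|(A)+\nu^s(A).
\end{equation}
\end{theorem}

\begin{proof}
{\em Step 1. Blow-up.} Let $(\chi_n,u_n)$ be admissible in $A$, with energies converging to a finite limit. We may assume that $F(\chi_n,u_n;\cdot)$ and $|\nabla u_n|^p\LL^N$ converge weakly $*$ in $A$ to finite measures $\nu$ and $\kappa$. Call $x_0\in A$ {\em regular} if it is a Lebesgue point of $\chi$, if $u$ is $L^p$ differentiable at $x_0$, and if $\nu$ and $\kappa$ have finite derivatives with respect to $\LL^N$ at $x_0$. Almost every point is regular.

At such a point write $b=\chi(x_0)$, $\xi=\nabla u(x_0)$, $\theta=\nu^a(x_0)$ and $\ell(y)=\xi y$. For $y\in B$ put
$$\zeta(y):=\chi_n(x_0+ry),\qquad v(y):=\frac{u_n(x_0+ry)-u(x_0)}r .$$
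For open $U\subset B$, the rescaled energy is
$$F_r(\zeta,v;U):=\int_Uf(\zeta,\nabla v)\,dy+\frac1r|D\zeta|(U)=r^{-N}F(\chi_n,u_n;x_0+rU).$$
We write $o(1)$ for quantities such that $\lim_{r\to0^+}\limsup_{n}|o(1)|=0$. For $0<\varrho<1$, the annulus $T:=\{\varrho<|y|<1\}$ is a collar. By the choice of $x_0$,
\begin{gather}
\|v-\ell\|_{L^p(B)}+\|\zeta-b\|_{L^1(B)}=o(1),\qquad\int_B|\nabla v|^p\,dy=\kappa^a(x_0)|B|+o(1),\label{b1}\\
F_r(\zeta,v;B)=\theta|B|+o(1),\qquad F_r(\zeta,v;T)=\theta|T|+o(1).\label{b2}
\end{gather}
In particular $|D\zeta|(B)\le r(\theta|B|+o(1))$. By \eqref{iso} it follows that
\begin{equation}\label{b3}
|D\zeta|(B)=o(1),\qquad r^{-1}\|\zeta-b\|_{L^1(B)}=o(1).
\end{equation}

{\em Step 2. Lower bound.} Fix $\varrho$ and $0<\e<1$. By \eqref{b1}, for small $r$ and large $n$, Lemma \ref{glue} joins $(\zeta,v)$ on the inside to $(b,\ell)$ on the outside, within $T$. The resulting pair $(\eta,z)$ on $B$ equals $(b,\ell)$ near $\partial B$, and
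$$\int_Bf(\eta,\nabla z)\,dy\le\theta|B|+f(b,\xi)|T|+\e+o(1),\qquad|D\eta|(B)\le\e+o(1).$$
Also $\int_B|\nabla z-\xi|^p\le K$, where $K$ depends on $\xi$ and $\kappa^a(x_0)$ but not on $\e$ or $\varrho$. Letting $\e\to0^+$ and $\varrho\to1^-$, we get $m(b,\xi;K,\tau)\le\theta$ for every $\tau>0$. Hence $\nu^a\ge\fe(\chi,\nabla u)$ a.e.

By lower semicontinuity of the total variation, $\nu\ge|D\chi|$. Since $|D\chi|$ is singular, $\nu\ge\fe(\chi,\nabla u)\LL^N+|D\chi|$. As $\nu(A)\le\lim_nF(\chi_n,u_n;A)$, this proves \eqref{lower}. When $\Fl(\chi,u;\Omega)$ is finite, \eqref{lower} gives the stated decomposition of $\lambda$, with $\lambda^a\ge\fe(\chi,\nabla u)$ a.e.

{\em Step 3. A local improvement.} Let $f(b,\cdot)$ be subcritical. Suppose that $\lambda^a>\fe(b,\nabla u)$ on a subset of $\{\chi=b\}$ of positive measure. Then there are $0<\e<1$ and $K\in\mathbb N$ such that
$$M:=\Big\{x\in\Omega:\chi(x)=b,\ |\nabla u(x)|\le K,\ \sup_{\tau>0}m(b,\nabla u(x);K,\tau)+4\e<\lambda^a(x)\Big\}$$
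has positive measure. Choose an admissible sequence in $\Omega$ with
\begin{equation}\label{nearopt}
\lim_nF(\chi_n,u_n;\Omega)<\lambda(\Omega)+\tfrac12\e|M|,
\end{equation}
and apply Step 1 to it. Since $\lambda(U)\le\nu(\overline U)$ for all open $U\cc\Omega$, we have $\nu^a\ge\lambda^a$ a.e. Let $x_0\in M$ be a regular point with $\theta\ge\lambda^a(x_0)$. Choose $\varrho$ so that $(f(b,\xi)+\theta)|T|\le\e|B|$.

For each $r$ there is a competitor $(\zeta_*,\varphi)$ for $m(b,\xi;K,\e r|B|)$ with
$$\int_Bf(\zeta_*,\xi+\nabla\varphi)\,dy<(\theta-4\e)|B|.$$
In $\varrho B$, define $\eta(y):=\zeta_*(y/\varrho)$ and $z(y):=\xi y+\varrho\varphi(y/\varrho)$. In $T$, let $(\eta,z)$ join $(b,\ell)$ on the inside to $(\zeta,v)$ on the outside. For this we use the last part of Lemma \ref{glue}, with $\e|B|/2$ in place of $\e$. It applies for small $r$ and large $n$ by \eqref{b1}. By \eqref{g1}, \eqref{g3}, \eqref{b2} and \eqref{b3},
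\begin{align*}
F_r(\eta,z;B)&\le(\theta-4\e)|B|+\e|B|+f(b,\xi)|T|+F_r(\zeta,v;T)+\frac\e2|B|+\frac2{t_0r}\|\zeta-b\|_{L^1(B)}\\
&\le F_r(\zeta,v;B)-\tfrac32\e|B|+o(1).
\end{align*}
We now scale back. For all small $r$, and all $n$ large depending on $x_0$ and $r$, we obtain a pair $(\tilde\chi,\tilde u)$ on $B':=B_r(x_0)$, with $\tilde u$ Lipschitz, which equals $(\chi_n,u_n)$ near $\partial B'$ and satisfies
\begin{equation}\label{gain}
F(\tilde\chi,\tilde u;B')\le F(\chi_n,u_n;B')-\e|B'|,\qquad\int_{B'}|\nabla\tilde u|^p\le\int_{B'}|\nabla u_n|^p+C_K|B'|.
\end{equation}
Here $C_K$ depends only on $K$, $N$ and $p$.

{\em Step 4. Conclusion.} By Vitali's theorem, for each $j$ there are finitely many disjoint balls $B'\cc\Omega$ as in Step 3, of radius less than $1/j$ and of total measure at least $\frac34|M|$. Choose $n_j\ge j$ large enough for all of them, and modify $(\chi_{n_j},u_{n_j})$ in each ball. By \eqref{gain}, the new pair $(\tilde\chi_j,\tilde u_j)$ satisfies
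$$F(\tilde\chi_j,\tilde u_j;\Omega)\le F(\chi_{n_j},u_{n_j};\Omega)-\tfrac34\e|M|,$$
and $\nabla\tilde u_j$ is bounded in $L^p(\Omega)$. The modifications have compact support in the balls. So the Poincar\'e inequalities in $W^{1,p}$ and in $BV$, applied in each ball, give
$$\|\tilde u_j-u_{n_j}\|_{L^p(\Omega)}+\|\tilde\chi_j-\chi_{n_j}\|_{L^1(\Omega)}\le C/j .$$
Thus $(\tilde\chi_j,\tilde u_j)$ is admissible in $\Omega$. Then \eqref{nearopt} yields $\lambda(\Omega)\le\lambda(\Omega)-\frac14\e|M|$, a contradiction.
\end{proof}

In several cases the effective density is explicit.

\begin{proposition}\label{explicit}
One always has $\fe\le Qf$. Moreover, $\fe(b,\cdot)=Qf(b,\cdot)$ in each of the following cases:
\begin{itemize}
\item[i)] $f(b,\cdot)\le f(1-b,\cdot)+C$;
\item[ii)] $p>1$ and $Qf(b,\cdot)$ is convex;
\item[iii)] $p>1$ and $\alpha|\xi|^r-\beta\le f(b,\xi)\le\beta(1+|\xi|^r)$ for some $\alpha,\beta>0$ and $r>1$.
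\end{itemize}
\end{proposition}

\begin{proof}
Taking $\zeta\equiv b$ in Definition \ref{cell} and using \eqref{Dac}, we get $\fe\le Qf$. Now let $(\zeta,\varphi)$ compete for $m(b,\xi;K,\tau)$, and put $E:=\{\zeta\ne b\}$. By \eqref{iso}, $|E|\le C\tau^{N/(N-1)}$.

In case i) we have $|B|\,Qf(b,\xi)\le\int_Bf(\zeta,\xi+\nabla\varphi)+C|E|$, and we let $\tau\to0^+$.

In cases ii) and iii), $Qf(b,\cdot)$ is the supremum of quasiconvex functions $g$ of linear growth, by Theorem \ref{Kr} and the sentence after it. For each such $g$, quasiconvexity and H\"older's inequality give
$$|B|\,g(\xi)\le\int_Bg(\xi+\nabla\varphi)\,dy\le\int_Bf(\zeta,\xi+\nabla\varphi)\,dy+C_g\big((1+|\xi|)|E|+K^{\frac1p}|E|^{1-\frac1p}\big).$$
Letting $\tau\to0^+$, we obtain $g\le\fe(b,\cdot)$.
\end{proof}

By ii), formula \eqref{formula} contains \eqref{oldconvex}. By i), it contains the identification of the density in \cite{BFM}, which is the case $W_1=W_2$.

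\subsection{Absence of the singular term}

\begin{theorem}\label{noconc}
Let $p>1$ and assume \eqref{Phi}. Let $\chi\in BV(\Omega;\{0,1\})$ and $u\in W^{1,p}(\Omega;\R^d)$ satisfy
\begin{equation}\label{integr}
\Phi_0(\nabla u)+\chi\,\Phi_1(\nabla u)\in L^1(\Omega).
\end{equation}
Then $\nu^s=0$. More precisely, for every open $A\subset\Omega$,
\begin{equation}\label{sandwich}
\int_A\fe(\chi,\nabla u)\,dx+|D\chi|(A)\le\Fl(\chi,u;A)\le\int_AQf(\chi,\nabla u)\,dx+|D\chi|(A).
\end{equation}
Suppose in addition that $(\chi,u)$ extends to a neighbourhood of $\overline\Omega$, where it satisfies the same hypotheses, and that the extension has $|D\chi|(\partial\Omega)=0$. Then the bounds \eqref{sandwich}, with $A=\Omega$, also hold for $\F^s(\chi,u;\Omega)$, for every $s\in[p,+\infty]$.
\end{theorem}

\begin{proof}
The first inequality is \eqref{lower}. For $0<\e<1$ put $f_\e(b,\xi):=f(b,\xi)+\e|\xi|^p$. This density satisfies \eqref{Phi} and \eqref{integr} with $\Phi_{b,i}+C|\cdot|^p$ in place of $\Phi_{b,i}$. In particular, the measure
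$$\kappa_\e:=Qf_\e(\chi,\nabla u)\LL^N+|D\chi|$$
is finite. For open sets $R\cc R'\subset A$, Lemma \ref{approx} applied to $f_\e$ gives a sequence with
$$\limsup_n\Big(F(\chi_n,u_n;R)+\e\int_R|\nabla u_n|^p\,dx\Big)\le\kappa_\e(R').$$
This sequence is admissible in $R$. So Lemma \ref{inner} applies with $\kappa=\kappa_\e/\e$, and $\Fl(\chi,u;A)\le\kappa_\e(A)$. By \eqref{Dac}, $Qf_\e$ decreases to $Qf$ as $\e\to0^+$. Dominated convergence gives the second inequality in \eqref{sandwich}, and hence $\nu^s=0$.

For the last assertion, recall that $\Fl\le\F^s\le\F^\infty$. Apply Lemma \ref{approx} to $f_\e$ with $R=\Omega$, let $R'$ decrease to $\overline\Omega$, and then let $\e\to0^+$.
\end{proof}

\begin{corollary}\label{power}
Let $1<p\le q<+\infty$, and suppose that $W_1(\xi)\le\beta(1+|\xi|^q)$ and $W_2(\xi)\le\beta(1+|\xi|^p)$. Assume that, for some $\alpha>0$,
\begin{itemize}
\item[a)] either $QW_1$ is convex or $W_1(\xi)\ge\alpha|\xi|^q-\beta$;
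\item[b)] either $QW_2$ is convex or $W_2(\xi)\ge\alpha|\xi|^p-\beta$.
\end{itemize}
Let $\chi\in BV(\Omega;\{0,1\})$ and $u\in W^{1,p}(\Omega;\R^d)$, with $\chi|\nabla u|\in L^q(\Omega)$. Then, for every open $A\subset\Omega$,
$$\Fl(\chi,u;A)=\int_AQf(\chi,\nabla u)\,dx+|D\chi|(A).$$
If $W_1(\xi)\ge\alpha|\xi|^q-\beta$, the formula holds for all $\chi$ and $u$, the value $+\infty$ being allowed. If $\Omega$ is a Lipschitz domain, then $\F^s(\chi,u;\Omega)=\Fl(\chi,u;\Omega)$ for all $s\in[p,+\infty]$.
\end{corollary}

\begin{proof}
By Proposition \ref{explicit}, $\fe=Qf$. Apply Theorem \ref{noconc} with $\Phi_{0,i}=C(1+|\cdot|^p)$ and $\Phi_{1,i}=C(1+|\cdot|^q)$. Under the lower bound on $W_1$ we also have $QW_1(\xi)\ge\alpha|\xi|^q-\beta$. In that case, if $\chi|\nabla u|\notin L^q(A)$, both sides are infinite by \eqref{lower}; otherwise the theorem applies with $A$ in place of $\Omega$.

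If $\Omega$ is Lipschitz, we extend $\chi$ and $u$ by composition with a bi-Lipschitz reflection across $\partial\Omega$. This preserves the conditions $u\in W^{1,p}$, $\chi\in BV$ and $\chi|\nabla u|\in L^q$. It gives $|D\chi|(\partial\Omega)=0$, because the inner and outer traces agree. So the last part of Theorem \ref{noconc} applies.
\end{proof}

\begin{remark}
In \cite[Theorem 1.1]{BZ2}, where the phases are labelled differently, $\Omega$ is an extension domain, and near $\partial\Omega$ one has $\chi=1$ and $u\in W^{1,q}$. The extension required in Theorem \ref{noconc} then exists, so that result is a special case of ours for $N\ge2$. Here the phases need not be open or connected, they may reach $\partial\Omega$, and their topological boundary may have positive volume.
\end{remark}

\section{Applications to cavitation and concentration}

We consider two model energies, both within the original range \eqref{old}. The first shows that $\fe$ cannot be replaced by $Qf$ in \eqref{formula}, even for a constant design and an affine deformation. The test map is the cavitation map of Ball and Murat \cite{BM}, with the cavity filled by the second material.

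\begin{proposition}\label{cav}
Let $d=N$ and $N-1<p<N$, and let
$$W_1(\xi)=|\xi|^p+|\det\xi|,\qquad W_2(\xi)=|\xi|^p.$$
Then $Qf=f$. However, for $u(x)=\xi x$ and every open $A\subset\Omega$,
$$\Fl(1,u;A)=\fe(1,\xi)|A|\le\frac N{N-p}|\xi|^p|A|.$$
In particular, $\fe(1,\xi)<Qf(1,\xi)$ when $\xi$ is a large multiple of the identity.
\end{proposition}

\begin{proof}
Both densities are polyconvex, and they satisfy \eqref{old} with $q=N$. The constant sequence shows that $\lambda\le W_1(\xi)\LL^N$. Hence $\nu^s=0$, and the equality follows from \eqref{formula}.

For $0<\rho<1$, put
$$\zeta:=1-1_{\rho B},\qquad\xi y+\varphi(y):=\frac{\xi y}{\max\{|y|,\rho\}}.$$
Then $\varphi\in W^{1,\infty}_0(B;\R^N)$ and $|\xi+\nabla\varphi(y)|\le|\xi|/|y|$. Also $\det(\xi+\nabla\varphi)=0$ wherever $\zeta=1$. So $\nabla\varphi$ is bounded in $L^p(B)$ uniformly in $\rho$, and
$$\fint_Bf(\zeta,\xi+\nabla\varphi)\,dy\le|\xi|^p\fint_B|y|^{-p}\,dy=\frac N{N-p}|\xi|^p.$$
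Since $|D\zeta|(B)\to0$ as $\rho\to0^+$, the bound on $\fe(1,\xi)$ follows.
\end{proof}

For $\chi\equiv1$ and the one-phase relaxation of $W_1$, the density would be $W_1$ itself by \cite{BFM}. Thus the relaxed energy of a pure phase depends on the other material.

The second example uses the checkerboard geometry of Zhikov \cite{Zh}. In his example the concentration disappears once the design may vary, by \cite{BZ2} or Corollary \ref{power}. Here it persists, because each material is the stiffer one for a different component of $u$. We denote the rows of $\xi$ by $\xi^1$ and $\xi^2$.

\begin{proposition}\label{dirac}
Let $d=N=2$, $\frac32<p<2$ and $q=\frac p{p-1}$, so that $2<q<2p$. Consider the convex densities
$$W_j(\xi)=\frac{|\xi|^p}p+\frac{|\xi^j|^q}q,\qquad j=1,2.$$
Let $\Omega=(-1,1)^2$, $\chi=1_{\{|x_1|>|x_2|\}}$ and $u(x)=x/\max\{|x_1|,|x_2|\}$. Then, for every open $A\subset\Omega$,
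$$\Fl(\chi,u;A)=\int_Af(\chi,\nabla u)\,dx+|D\chi|(A)+4\,\delta_0(A)<+\infty .$$
\end{proposition}

\begin{proof}
The component $u^1$ is locally constant in $\{|x_1|>|x_2|\}$, and $u^2$ is locally constant in $\{|x_1|<|x_2|\}$. So $f(\chi,\nabla u)=|\nabla u|^p/p$, which is integrable because $p<2$.

For small $a>0$, put $c:=a^{q-1}$ and $t(x):=\max\{|x_1|-a,\ |x_2|-c,\ 0\}$. Define the Lipschitz map
$$u_a(x):=\Big(\frac{x_1}{a+t(x)},\ \frac{x_2}{c+t(x)}\Big).$$
Let $\chi_a=0$ where $|x_2|-c>\max\{|x_1|-a,0\}$, and $\chi_a=1$ elsewhere. Then $\chi_a\to\chi$ in $L^1(\Omega)$ and $|D\chi_a|(\Omega)\to|D\chi|(\Omega)$ as $a\to0^+$.

The complement of the rectangle $[-a,a]\times[-c,c]$ consists of four regions. On each of them $(\chi_a,u_a)$ is a translate of $(\chi,u)$ by a vector of length $a-c$. So the bulk energy outside the rectangle tends to $\int_\Omega f(\chi,\nabla u)\,dx$. In the rectangle, $\chi_a=1$ and $\nabla u_a={\rm diag}(1/a,1/c)$. Since $ac=a^q=c^p$ and $c/a\to0$, the bulk energy there is
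$$4ac\Big(\frac{(a^{-2}+c^{-2})^{p/2}}p+\frac{a^{-q}}q\Big)\longrightarrow\frac4p+\frac4q=4.$$
In particular $\nabla u_a$ is bounded in $L^p(\Omega)$. Also $u_a\to u$ boundedly a.e. Hence $\Fl(\chi,u;\Omega)\le F(\chi,u;\Omega)+4$. By Theorem \ref{bulk} and Proposition \ref{explicit}, formula \eqref{oldconvex} holds with $\nu^s(\Omega)\le4$.

It remains to show that $\lambda(\{0\})\ge4$. By Young's inequality,
$$|\det\xi|\le|\xi^1|\,|\xi^2|\le\min\{W_1(\xi),W_2(\xi)\}.$$
Let $(\chi_n,u_n)$ be admissible in $\Omega_r:=(-r,r)^2$, with converging energies. By Fubini's theorem and Fatou's lemma, there is $\rho<r$ such that a subsequence of $u_n$ is bounded in $W^{1,p}(\partial\Omega_\rho)$ and converges to $u$ in $L^p(\partial\Omega_\rho)$. As $p>1$, it converges uniformly on $\partial\Omega_\rho$ to $u(x)=x/\rho$. By degree theory, for each $\e>0$ the image $u_n(\Omega_\rho)$ eventually contains $(-1+\e,1-\e)^2$. The area formula then gives
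$$\lim_nF(\chi_n,u_n;\Omega_r)\ge\liminf_n\int_{\Omega_\rho}|\det\nabla u_n|\,dx\ge4,$$
the lower limit being taken along that subsequence. Thus $\lambda(\Omega_r)\ge4$ for every $r$, and $\nu^s=4\delta_0$.
\end{proof}

In this example \eqref{Phi} holds with $\Phi_b\le Cf(b,\cdot)$, and $\Phi_\chi(\nabla u)$ is integrable. Therefore \eqref{integr} cannot be weakened to integrability of each majorant on its own phase only.

\begin{thebibliography}{99}
\small
\bibitem{ABF} E. Acerbi, G. Bouchitt\'e, I. Fonseca, Relaxation of convex functionals: the gap problem, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 359--390.
\bibitem{ADM} E. Acerbi, G. Dal Maso, New lower semicontinuity results for polyconvex integrals, {\em Calc. Var. Partial Differential Equations} 2 (1994), 329--371.
\bibitem{AF} E. Acerbi, N. Fusco, Semicontinuity problems in the calculus of variations, {\em Arch. Rational Mech. Anal.} 86 (1984), 125--145.
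\bibitem{AB} L. Ambrosio, G. Buttazzo, An optimal design problem with perimeter penalization, {\em Calc. Var. Partial Differential Equations} 1 (1993), 55--69.
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, {\em Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{BM} J. M. Ball, F. Murat, $W^{1,p}$-quasiconvexity and variational problems for multiple integrals, {\em J. Funct. Anal.} 58 (1984), 225--253.
\bibitem{BZ1} A. C. Barroso, E. Zappale, Relaxation for optimal design problems with non-standard growth, arXiv:1712.03657.
\bibitem{BZ2} A. C. Barroso, E. Zappale, An optimal design problem with non-standard growth and no concentration effects, arXiv:2007.01863.
\bibitem{BFM} G. Bouchitt\'e, I. Fonseca, J. Mal\'y, The effective bulk energy of the relaxed energy of multiple integrals below the growth exponent, {\em Proc. Roy. Soc. Edinburgh Sect. A} 128 (1998), 463--479.
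\bibitem{CZ} G. Carita, E. Zappale, Relaxation for an optimal design problem with linear growth and perimeter penalization, arXiv:1309.2218.
\bibitem{Ch} A. Chambolle, An approximation result for special functions with bounded deformation, {\em J. Math. Pures Appl.} 83 (2004), 929--954.
\bibitem{CTZ} G.-Q. Chen, M. Torres, W. P. Ziemer, Gauss--Green theorem for weakly differentiable vector fields, sets of finite perimeter, and balance laws, {\em Comm. Pure Appl. Math.} 62 (2009), 242--304.
\bibitem{D} B. Dacorogna, {\em Direct Methods in the Calculus of Variations}, 2nd ed., Springer, 2008.
\bibitem{EG} L. C. Evans, R. F. Gariepy, {\em Measure Theory and Fine Properties of Functions}, CRC Press, 1992.
\bibitem{FMy} I. Fonseca, J. Mal\'y, Relaxation of multiple integrals below the growth exponent, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 14 (1997), 309--338.
\bibitem{FMu} I. Fonseca, S. M\"uller, Quasi-convex integrands and lower semicontinuity in $L^1$, {\em SIAM J. Math. Anal.} 23 (1992), 1081--1098.
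\bibitem{G} W. Gangbo, On the weak lower semicontinuity of energies with polyconvex integrands, {\em J. Math. Pures Appl.} 73 (1994), 455--469.
\bibitem{GK1} F. Gmeineder, J. Kristensen, Partial regularity for BV minimizers, {\em Arch. Ration. Mech. Anal.} 232 (2019); arXiv:1803.09612.
\bibitem{GK2} F. Gmeineder, J. Kristensen, Quasiconvex functionals of $(p,q)$-growth and the partial regularity of relaxed minimizers, arXiv:2209.01613.
\bibitem{Go} M. Gobbino, Finite difference approximation of the Mumford--Shah functional, {\em Comm. Pure Appl. Math.} 51 (1998), 197--228.
\bibitem{KL} R. V. Kohn, F. H. Lin, Partial regularity for optimal design problems involving both bulk and surface energies, {\em Chinese Ann. Math. Ser. B} 20 (1999), 137--158.
\bibitem{KS} R. V. Kohn, G. Strang, Optimal design and relaxation of variational problems I--III, {\em Comm. Pure Appl. Math.} 39 (1986).
\bibitem{K97} J. Kristensen, Lower semicontinuity in Sobolev spaces below the growth exponent of the integrand, {\em Proc. Roy. Soc. Edinburgh Sect. A} 127 (1997), 797--817.
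\bibitem{K99} J. Kristensen, Lower semicontinuity in spaces of weakly differentiable functions, {\em Math. Ann.} 313 (1999), 653--710.
\bibitem{MT} F. Murat, L. Tartar, Calcul des variations et homog\'en\'eisation, in {\em Les m\'ethodes de l'homog\'en\'eisation: th\'eorie et applications en physique}, Eyrolles, 1985, 319--369.
\bibitem{So} P. Soneji, Relaxation in BV of integrals with superlinear growth, {\em ESAIM Control Optim. Calc. Var.} 20 (2014), 1078--1122.
\bibitem{Zh} V. V. Zhikov, On Lavrentiev's phenomenon, {\em Russian J. Math. Phys.} 3 (1995), 249--269.
\end{thebibliography}

\end{document}
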